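\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}

\title{Counting and Computing the Components\\ of Inc-Invariant Chains of Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The irreducible components along an Inc-invariant chain of polynomial ideals can be named by the words of a regular language. We prove that their number is eventually of the form $\sum_b p_b(n)\,b^n$, with integer bases $b$ and polynomials $p_b$. We also give algorithms that compute this count, and the radical of the chain, for all $n$ at once.
\end{abstract}

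\section{Introduction}

Families of varieties of $c\times n$ matrices, with $c$ fixed and $n$ growing, that are stable under deleting columns occur in group theory~\cite{cohen67}, in algebraic statistics~\cite{HS} and in the geometry of tensors~\cite{DK}. Their ideals $I_0,I_1,\ldots$ form an \emph{Inc-invariant chain}, also called an ideal of a polynomial OI-algebra~\cite{NR19}. Finitely many polynomials generate the whole chain, so one may hope that the invariants of $I_n$ obey simple laws for large $n$. This programme is surveyed in~\cite{JLR}.

Such laws are known for the invariants that can be read off an initial ideal. The equivariant Hilbert series is rational, the dimension is eventually linear, and the degree grows exponentially~\cite{KLS,nagel,NR17}. Irreducible components are not of this kind, because Gr\"obner degenerations split and merge them. For chains that are also stable under \emph{permuting} columns, Draisma, Eggermont and Farooq~\cite{DEF} proved that the number of $\mathrm{Sym}(n)$-orbits of components is eventually a quasi-polynomial. Without that symmetry, the growth of primary decompositions appears among the open problems of Le and Nguyen~\cite[Sect.~5]{LN}, already for monomial ideals, and we know of no general result.

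Here we determine how the number of components grows along an arbitrary Inc-invariant chain, over an arbitrary Noetherian ring. There are polynomials $p_1,\ldots,p_\sigma$ such that, for all large $n$, the number of minimal primes of $I_n$ is
\[
p_1(n)+p_2(n)\,2^n+\cdots+p_\sigma(n)\,\sigma^n\:.
\]
No periodic term and no irrational base can occur. The count by dimension has a rational generating series. Over fields such as $\mathbb{Q}$, this series and generators for the chain $(\sqrt{I_n})_n$ are computable.

\paragraph{Outline of this paper.}
Section~\ref{sec-basics} gives two examples and recalls what we need about subwords. Section~\ref{sec-atlas} shows that all components of all the $I_n$ are named by words over finitely many alphabets, and deduces a description of the irreducible radical chains. The counting theorem is proved in Section~\ref{sec-count} and the algorithms are given in Section~\ref{sec-algo}. Section~\ref{sec-embedded} discusses embedded primes.

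\paragraph{Earlier work.}
In the symmetric case, descriptions of invariant varieties by finitely many parameters appear in~\cite{DEF}, in the one-row classification of Nagpal and Snowden~\cite{NS}, and in the work of Kummer and Riener~\cite{KR}. Our charts play the same role for ordered columns. Krone, Leykin and Snowden~\cite{KLS} used regular languages to count the monomials of a chain. Our letters are varieties rather than monomials. We rely on the decomposition of subword-closed languages into products of atoms~\cite{GHKKS,KP}. Finkel and Goubault-Larrecq~\cite{FG} extended it to words over a Noetherian space, a setting with no equations relating different positions. Lemma~\ref{lem-pivots} is a linear version of a standard argument on Simon's congruence~\cite{simon}. Lemma~\ref{lem-partition} is a form of Sch\"utzenberger's theorem on unambiguous products~\cite{schutz}, which we prove with H\'ebrard's arch factorization~\cite{hebrard}.

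\section{Invariant chains, subwords, and some motivations}
\label{sec-basics}

Fix a Noetherian commutative ring $A$ and an integer $c\geq1$. Let $x_j=(x_{1j},\ldots,x_{cj})$ be a \emph{column} of variables, and let $R_n=A[x_1,\ldots,x_n]$ for $n\geq0$. A subset $J=\{j_1<\cdots<j_m\}$ of $[n]=\{1,\ldots,n\}$ defines an $A$-algebra map $\iota_J:R_m\to R_n$ by $x_k\mapsto x_{j_k}$. We call $\iota_J(f)$ a \emph{translate} of $f$.

\begin{definition}[Invariant chains]
An \emph{invariant chain} is a sequence of ideals $I_n\subseteq R_n$ such that $\iota_J(I_{|J|})\subseteq I_n$ for all $J\subseteq[n]$.
\end{definition}

Chains that are only invariant under increasing maps fixing the first $i$ columns are covered by taking $R_i$ as the base ring.

We write $\Min(I_n)$ for the set of minimal primes over $I_n$. For a prime $P$ of $R_n$, we let $\dim P$ be the transcendence degree of $\Frac(R_n/P)$ over $\Frac(A/(P\cap A))$. When $A$ is a field, this is the dimension of the variety of $P$. An \emph{$A$-field} is a field $F$ with a ring homomorphism $A\to F$. We view a zero of $I_n$ over $F$ as a sequence of $n$ points of $F^c$.

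\subsection{Two motivating examples}

Take $A=\mathbb{Q}$, and let $\alpha,\beta$ be algebraically independent numbers.

\subsubsection{Two values.}
Let $c=1$, and let $I_n$ be generated by the translates of $(x_1-x_2)(x_1-x_3)(x_2-x_3)$. Its zeros are the sequences that take at most two values. For $n\geq2$, each component has a generic point that is a word over $\{\alpha,\beta\}$. The two constant words give varieties that are not maximal, and exchanging $\alpha$ with $\beta$ does not change the variety. Hence there are $2^{n-1}-1$ components.

\subsubsection{Letters of positive dimension.}
Let $c=2$, write the columns as $(u_j,v_j)$, and take the translates of $v_1(u_2-u_3)$. Let $\mathtt{h}$ be the line $v=0$, let $\mathtt{p}$ be the plane, and let $\mathtt{v}$ be the line $u=\alpha$. Read a word as the Zariski closure over $\mathbb{Q}$ of the product of its letters. For $n\geq2$, the components are the $n-1$ words
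\[
\mathtt{h}^i\,\mathtt{p}\,\mathtt{v}^{n-1-i}\qquad(0\leq i\leq n-2)\:.
\]
Each has dimension $n+2$. This exceeds the sum of the dimensions of its letters by one, on account of the parameter $\alpha$. Note also that $\mathtt{v}$ and $\mathtt{p}$ name the same variety, while $\mathtt{vv}$ and $\mathtt{pp}$ do not. Words therefore cannot be compared letter by letter.

\subsection{Subword-closed languages}

Let $\Sigma$ be a finite alphabet. For $w\in\Sigma^n$ and $J\subseteq[n]$, the \emph{subword} $w|_J$ keeps the positions in $J$. An \emph{atom} is a language $D^*$ with $D\subseteq\Sigma$ (a \emph{starred} atom), or a language $\{a,\epsilon\}$ with $a\in\Sigma$. Finite concatenations of atoms are called \emph{products of atoms}. They are subword-closed.

\begin{lemma}[Subword-closed languages]
\label{lem-subwords}
Let $L,L'\subseteq\Sigma^*$ be subword-closed.
\begin{enumerate}
\item The complement of $L$ has finitely many minimal words. Hence $L$ is regular.
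\item $L$ is a finite union of products of atoms.
\item A product of atoms included in $L\cup L'$ is included in $L$ or in $L'$.
\end{enumerate}
\end{lemma}

The first item follows from Higman's Lemma~\cite{higman}. For the other two, see~\cite{KP} or~\cite[Sects.~2 and~4.4]{GHKKS}.

A function $\varphi$ on $\Sigma^*$ \emph{has threshold $N$} if it is invariant under permuting positions, and $\varphi(wa)=\varphi(w)$ whenever $a$ occurs at least $N$ times in $w$. The same term applies to languages, through their characteristic functions. A language that is closed under subwords and permutations has a threshold: any bound on the lengths of its minimal non-members will do.

\subsection{Finite generation}

The next lemma is classical~\cite{AH,cohen67,cohen87,HS,NR19}. We recall the proof, since it is often stated over a field only.

\begin{lemma}[Finite generation]
\label{lem-fg}
For every invariant chain there are finitely many polynomials $f\in I_k$, for various $k$, whose translates generate every $I_n$.
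\end{lemma}
\begin{proof}
Order the variables by column and then by row, and the monomials lexicographically. The maps $\iota_J$ preserve this order. If the lemma fails, we can choose $f_1,f_2,\ldots$ with $f_i\in I_{n_i}$ outside the ideal generated by the translates of its predecessors, and with least leading monomial among such elements of $I_{n_i}$.

Monomials are words over $\nat^c$. By Higman's Lemma there is an infinite subsequence in which each leading monomial is divisible by a translate of each earlier one. As $A$ is Noetherian, the leading coefficient of some $f_i$ in this subsequence is a combination of the earlier ones. We can then cancel the leading term of $f_i$, contradicting its choice.
\qed
\end{proof}

From now on we fix an invariant chain $(I_n)_n$ and a finite set of such generators. We let $r$ bound their widths $k$, and $d$ their degrees.

\section{Charts and atlases}
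\label{sec-atlas}

\subsection{Naming primes with words}

\begin{definition}[Charts]
A \emph{chart} $\Gamma$ consists of:
\begin{itemize}
\item an algebraically closed $A$-field $\Omega$, of finite transcendence degree $\tau$ over the subfield $\Bbbk$ generated by the image of $A$;
\item a finite alphabet $\Sigma$ whose letters are irreducible closed subsets of $\Omega^c$.
\end{itemize}
For $w=a_1\cdots a_n\in\Sigma^*$, we let $P(w)$ be the ideal of all $f\in R_n$ that vanish on $a_1\times\cdots\times a_n$. The word $w$ is \emph{admissible} if $I_n\subseteq P(w)$.
\end{definition}

Products of irreducible varieties over $\Omega$ are irreducible, so $P(w)$ is prime. Permuting the positions of $w$ permutes the columns in $P(w)$. Letters are non-empty, so
\begin{equation}
\label{eq-restrict}
\iota_J^{-1}\bigl(P(w)\bigr)=P(w|_J)\:.
\end{equation}
It follows that the admissible words form a subword-closed language, and that a word is admissible as soon as its subwords of length at most $r$ are.

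\begin{definition}[Atlases]
An \emph{atlas} for $(I_n)_n$ is a finite set of charts such that, for every $n$, every prime in $\Min(I_n)$ equals $P(w)$ for some word $w$ of one of the charts.
\end{definition}

\begin{theorem}[Existence of atlases]
\label{thm-atlas}
Every invariant chain has an atlas.
\end{theorem}

The proof is in Section~\ref{sec-atlas-proof}. We first draw a structural consequence.

\subsection{Irreducible chains}

A chain is \emph{radical} if all its ideals are. A radical chain is \emph{irreducible} if it differs from $(R_n)_n$ and is not the intersection of two strictly larger radical chains. For a product of atoms $\bP$ over the alphabet of a chart, put
\[
I(\bP)_n=\bigcap\,\{P(w)\mid w\in\bP,\ |w|=n\}\:,
\]
the empty intersection being $R_n$. By~\eqref{eq-restrict}, $I(\bP)$ is a radical invariant chain.

\begin{corollary}[Irreducible chains]
The irreducible radical chains are exactly the chains $I(\bP)$. Every radical chain is a finite intersection of these.
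\end{corollary}
\begin{proof}
Given a radical chain, take an atlas and write the admissible words of each chart as a finite union of products of atoms $\bP$. The chain is the intersection of the corresponding $I(\bP)$. If it is irreducible, it equals one of them.

Conversely, $I(\bP)_0=P(\epsilon)$ is proper. Suppose that $I(\bP)=I'\cap I''$. Since each $P(w)$ is prime, each word of $\bP$ is admissible for $I'$ or for $I''$. By Lemma~\ref{lem-subwords}(3) all are admissible for the same chain, say $I'$. This means that $I'\subseteq I(\bP)$.
\qed
\end{proof}

\subsection{A proof of Theorem~\ref{thm-atlas}}
\label{sec-atlas-proof}

We first show that every zero of the chain is governed by a bounded number of its columns. Let $V$ be the free $\mathbb{Z}$-module on the monomials of degree at most $d$ in $c$ variables. Let $T=\bigoplus_{k\leq r}V^{\otimes k}$ be its tensor algebra, truncated above degree $r$.

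Let $F$ be an $A$-field. For $y\in F^c$, let $v(y)\in V\otimes F$ list the values of these monomials at $y$. For a sequence $z=z_1\cdots z_n$ of points of $F^c$, put $v(z)=v(z_1)\cdots v(z_n)\in T\otimes F$ and
\[
S(z)=\operatorname{span}\,\{v(z|_J)\mid J\subseteq[n]\}\:.
\]
Then
\begin{equation}
\label{eq-step}
S(zy)=S(z)+S(z)\,v(y)\:.
\end{equation}
For a sequence $u=u_1\cdots u_m$ and $0\leq j\leq m$, define
\begin{align*}
Y_j(u)&=\{y\in F^c\mid S(u_1\cdots u_j\,y)=S(u_1\cdots u_j)\}\:,\\
L(u)&=Y_0(u)^*\,u_1\,Y_1(u)^*\cdots u_m\,Y_m(u)^*\:.
\end{align*}

\begin{lemma}
\label{lem-pivots}
If $u$ is a zero of $I_m$, then every sequence in $L(u)$ is a zero of the chain. Every zero of the chain lies in such an $L(u)$ with $m<\operatorname{rank}T$.
\end{lemma}
\begin{proof}
A generator $f$ of width $k$ defines a linear form on $T\otimes F$ that sends $v(z)$ to $f(z)$ if $|z|=k$, and to $0$ otherwise. A sequence $z$ is a zero of the chain if and only if all these forms vanish on $S(z)$. By~\eqref{eq-step} and induction on prefixes, $S(z)=S(u)$ for all $z\in L(u)$. This proves the first claim.

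For the second, let $u$ be the subsequence of $z$ at the positions $i$ where $S(z_1\cdots z_i)$ grows. Then $|u|<\operatorname{rank}T$, and $z\in L(u)$ by~\eqref{eq-step}. Finally $u$ is a zero, since $S(u)=S(z)$.
\qed
\end{proof}

We now let $u$ vary. Let $Q\supseteq I_m$ be a prime of $R_m$. Put $B=R_m/Q$, let $\Omega$ be an algebraic closure of $\Frac B$, and let $\eta=\eta_1\cdots\eta_m$ be the images of the columns in $\Omega^c$. Each $Y_j(\eta)$ is closed in $\Omega^c$, being given by linear conditions on $v(y)$. We define the chart $\Gamma_Q$ over $\Omega$ by taking as letters the singletons $\{\eta_j\}$ and the irreducible components of the sets $Y_j(\eta)$.

\begin{lemma}
\label{lem-spread}
There is $h_Q\in R_m\setminus Q$ with the following property. Let $u$ be a zero of $Q$ over an algebraically closed $A$-field $F$, with $h_Q(u)\neq0$. Then every $z\in L(u)$ is a zero of $P(w)$ for some admissible word $w$ of $\Gamma_Q$.
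\end{lemma}
\begin{proof}
Let $y$ be a column of variables, and let $\rho_j=\dim S(\eta_1\cdots\eta_j)$. Consider the matrix over $B[y]$ with columns $v(\eta|_J)$ and $v(\eta|_J)v(y)$, for $J\subseteq[j]$. Its minors of size $\rho_j+1$ generate an ideal $E_j\subseteq B[y]$ whose zero set in $\Omega^c$ is $Y_j(\eta)$.

For each letter $a$, let $G_a\subseteq\Omega[y]$ be the reduced lexicographic Gr\"obner basis of its ideal. Its elements are monic. For each $j$, and each way of choosing one element of $G_a$ for every component $a$ of $Y_j(\eta)$, some power of the product of the chosen elements lies in $E_j\Omega[y]$. Fix an identity witnessing each of these finitely many memberships. Let $B'\subseteq\Omega$ be the $B$-algebra generated by the coefficients of the $G_a$ and of these identities. These coefficients are algebraic over $\Frac B$, so $B'[1/h]$ is integral over $B[1/h]$ for some non-zero $h\in B$. Let $h_Q$ be a lift of $h$.

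For a word $w=a_1\cdots a_n$, put $G_w=\bigcup_i G_{a_i}(x_i)$. The sets in this union involve disjoint variables, so $G_w$ is a Gr\"obner basis of the ideal of $a_1\times\cdots\times a_n$ over $\Omega$. Division by monic polynomials keeps all coefficients in $B'$. Hence
\begin{equation}
\label{eq-model}
P(w)=\{f\in R_n\mid f\text{ maps to $0$ in }B'[x_1,\ldots,x_n]/(G_w)\}\:.
\end{equation}

Now let $u$ be as in the statement. By integrality, evaluation at $u$ extends from $B$ to a homomorphism $\psi:B'\to F$. Ranks do not increase under $\psi$, so $\dim S(u_1\cdots u_j)\leq\rho_j$. Every point of $Y_j(u)$ is therefore a zero of $\psi(E_j)$. By the chosen identities, it is a common zero of $\psi(G_a)$ for some component $a$ of $Y_j(\eta)$. Also, $u_j$ is a zero of $\psi(G_{\{\eta_j\}})$.

Thus each $z\in L(u)$ is a zero of $\psi(G_w)$ for some word $w=a_1\cdots a_n$ with $a_1\times\cdots\times a_n\subseteq L(\eta)$. This word is admissible by Lemma~\ref{lem-pivots}, and $z$ is a zero of $P(w)$ by~\eqref{eq-model}.
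\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-atlas}]
For each $m<\operatorname{rank}T$, collect the minimal primes $Q$ of $I_m$, then the minimal primes of each $Q+(h_Q)$, and so on. This process is finitely branching and $R_m$ is Noetherian, so it collects finitely many primes. Every zero $u$ of $I_m$ is a zero of a collected prime $Q$ with $h_Q(u)\neq0$: take $Q$ maximal among the collected primes that vanish at $u$.

The charts $\Gamma_Q$ form an atlas. Indeed, let $P\in\Min(I_n)$, and let $z$ be its generic point in an algebraic closure of $\Frac(R_n/P)$. By Lemmas~\ref{lem-pivots} and~\ref{lem-spread}, $z$ is a zero of $P(w)$ for some admissible $w$. Thus $I_n\subseteq P(w)\subseteq P$, and $P=P(w)$ by minimality.
\qed
\end{proof}

\section{Counting components}
\label{sec-count}

The \emph{component series} of the chain is
\[
C(s,t)=\sum_{n\geq0}\ \sum_{P\in\Min(I_n)}s^{\dim P}\,t^n\:.
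\]

\begin{theorem}[Number of components]
\label{thm-count}
For every invariant chain over a Noetherian ring,
\[
C(s,t)=\frac{g(s,t)}{\prod_{j=1}^{k}\bigl(1-t\,f_j(s)\bigr)}
\]
for some $g\in\mathbb{Z}[s,t]$ and some $f_1,\ldots,f_k\in\nat[s]$. In particular, there are polynomials $p_1,\ldots,p_\sigma$ over $\mathbb{Q}$ such that $|\Min(I_n)|=\sum_{b=1}^{\sigma}p_b(n)\,b^n$ for all large $n$.
\end{theorem}

So if all the $I_n$ are proper, $|\Min(I_n)|^{1/n}$ converges to a positive integer.

We fix an atlas, and let $\sigma\geq1$ bound the sizes of its alphabets. A \emph{word} is now a word of one of the charts. The alphabets are regarded as disjoint, and each chart has its own empty word. A word $w$ is \emph{minimal} if $P(w)\in\Min(I_{|w|})$.

The examples showed three obstacles to counting words: parameters contribute to dimensions, several words may name the same prime, and admissible words need not be minimal. We first explain how to compare words, and then treat these obstacles in turn.

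\subsection{Comparing words}

Let $w,w'$ be words of equal length in charts $\Gamma,\Gamma'$. We write $w\otimes w'$ for the word over $\Sigma\times\Sigma'$ with these two components, and define
\[
\Sp(\Gamma,\Gamma')=\{w\otimes w'\mid P(w')\subseteq P(w)\}\:.
\]
This language is closed under permutations and, by~\eqref{eq-restrict}, under subwords. Hence it is regular and has a threshold.

\begin{proposition}
\label{prop-regular}
There is a regular language of non-empty words that $w\mapsto P(w)$ maps bijectively onto the disjoint union of the sets $\Min(I_n)$, $n\geq1$.
\end{proposition}
\begin{proof}
Take the admissible words $w$ for which there is no admissible $w'$ of the same length such that either $P(w')\subsetneq P(w)$, or $P(w')=P(w)$ and $w'$ is lexicographically smaller than $w$. By the definition of an atlas, this selects exactly one word for each minimal prime. The condition on $w\otimes w'$ is regular, and regular languages are closed under projection and Boolean operations.
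\qed
\end{proof}

This already shows that $C(1,t)$ is rational. Regularity alone allows periodic terms and irrational bases, and the rest of the section excludes them. We fix $N_0\geq\max(1,r)$ that is a threshold for every $\Sp(\Gamma,\Gamma')$ and bounds the transcendence degree $\tau$ of every chart. The condition $P(w)=P(w')$ on $w\otimes w'$ then has threshold $N_0$ too.

\subsection{Dimensions}

For $w=a_1\cdots a_n$, put $\delta(w)=\dim P(w)$ and $\|w\|=\sum_i\dim a_i$. The \emph{excess} of $w$ is $e(w)=\delta(w)-\|w\|$.

Let $\xi=\xi_1\cdots\xi_n$ be the generic point of $a_1\times\cdots\times a_n$ over $\Omega$. Then $P(w)$ is the kernel of evaluation at $\xi$, and
\[
\delta(w|_J)=\trdeg_{\Bbbk}\Bbbk(\xi|_J)\:,\qquad
\bigl\|w|_J\bigr\|=\trdeg_{\Omega}\Omega(\xi|_J)\:.
\]
Subadditivity of the transcendence degree over $\Bbbk(\xi|_J)$ gives
\begin{equation}
\label{eq-subadd}
\delta(w)\leq\delta(w|_J)+\sum_{i\notin J}\bigl(\delta(w|_{J\cup\{i\}})-\delta(w|_J)\bigr)\:.
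\end{equation}

\begin{lemma}
\label{lem-excess}
On each chart, $0\leq e\leq\tau$ and $e$ has threshold $\tau$.
\end{lemma}
\begin{proof}
The bounds follow from $\trdeg_\Omega\Omega(\xi)\leq\trdeg_\Bbbk\Bbbk(\xi)\leq\trdeg_\Bbbk\Omega(\xi)$. Invariance under permutations is clear. Let $\xi\,\xi_{n+1}$ be the generic point for $wa$. The increment
\[
e(wa)-e(w)=\trdeg_{\Bbbk(\xi)}\Bbbk(\xi,\xi_{n+1})-\dim a
\]
is non-negative, because $\xi_{n+1}$ has transcendence degree $\dim a$ over $\Omega(\xi)$. It cannot increase when letters are added to $w$. So if it is positive for $w=w_0a^m$, all $m+1$ increments from $w_0$ to $wa$ are positive. This forces $m<\tau$.
\qed
\end{proof}

The next lemma is the geometric reason why only integer bases occur. Once enough positions have been kept, one more position suffices to witness a strict inclusion.

\begin{lemma}[One more position]
\label{lem-one}
Let $P(w')\subsetneq P(w)$. Let $J$ be a set of positions such that each letter of $w$ at a position outside $J$ occurs at least $N_0$ times in $w|_J$. Then $P(w'|_{J'})\neq P(w|_{J'})$ for some $J'\supseteq J$ with $|J'\setminus J|\leq1$.
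\end{lemma}
\begin{proof}
By Lemma~\ref{lem-excess}, the words $w$, $w|_J$ and $w|_{J\cup\{i\}}$ have the same excess. Hence~\eqref{eq-subadd} is an equality for $w$.

Suppose that the conclusion fails. Then the right-hand side of~\eqref{eq-subadd} is the same for $w$ and $w'$, so $\delta(w')\leq\delta(w)$. Moreover $P(w)$ and $P(w')$ lie over the same prime $\mathfrak{p}$ of $A$, since $P(w|_J)=P(w'|_J)$. They thus correspond to two strictly nested primes of a polynomial ring over $\Frac(A/\mathfrak{p})$. This gives $\delta(w')>\delta(w)$, a contradiction.
\qed
\end{proof}

\subsection{Words that name the same prime}

Given a prime $P$ of $R_n$, call two positions equivalent if they are equal or if exchanging the two columns fixes $P$. This is an equivalence relation, whose classes we call the \emph{classes of $P$}. Positions that carry the same letter of $w$ lie in the same class of $P(w)$.

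Put $M=\sigma(N_0+2)$. A class is \emph{large} if it has at least $M$ elements. A word $w$ is \emph{normal} if it is constant on every large class of $P(w)$. We let $\nu(w)$ be the number of normal words $w'$, in all charts, with $P(w')=P(w)$.

\begin{lemma}
\label{lem-normal}
We have $\nu(w)\geq1$ for every word $w$. On each chart, both $\nu$ and the set of normal words have threshold $M$.
\end{lemma}
\begin{proof}
Let $X$ be a large class of $P(w)$. Some letter $b$ occurs at least $N_0+2$ times on $X$. Let $i\in X$ carry $b$, let $j\in X$ carry another letter, and let $w'$ be obtained from $w$ by writing $b$ at $j$. Exchanging the letters at $i$ and $j$ does not change $P(w)$. By~\eqref{eq-restrict}, the words $w$ and $w'$ therefore name the same prime once position $i$ is deleted from both. The pair $(b,b)$ still occurs at least $N_0$ times in $w\otimes w'$ after this deletion, so we may put it back. Thus $P(w')=P(w)$. Repeating this step produces a normal word.

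For the second claim, invariance under permutations is clear. Let $a$ occur at least $M$ times in $w$, and let $X$ be the large class containing these occurrences. If $w'$ is obtained from $w$ by exchanging two positions, then $(a,a)$ occurs at least $N_0$ times in $w\otimes w'$. Hence $P(w)=P(w')$ if and only if $P(wa)=P(w'a)$. The classes of $P(wa)$ are thus those of $P(w)$, with the new position added to $X$. In particular, $wa$ is normal if and only if $w$ is.

A normal word $w'$ for $P(w)$ carries a single letter $b$ on $X$. The pair $(a,b)$ occurs at least $N_0$ times in $w\otimes w'$, so $w'b$ is a normal word for $P(wa)$. Conversely, by~\eqref{eq-restrict} and the description of the classes, every normal word for $P(wa)$ arises in this way. Hence $\nu(wa)=\nu(w)$.
\qed
\end{proof}

\subsection{Pumping minimal words}

Let $\Delta\subseteq\Sigma$ be non-empty. A word of $\Delta^*$ is \emph{$N$-rich over $\Delta$} if it is a concatenation of $N$ \emph{blocks}, each containing every letter of $\Delta$. We let $\approx_N$ be the least congruence on $\Sigma^*$ such that
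\[
p\,u\,q\approx_N p\,\tilde u\,q
\]
whenever $p$ and $q$ are $N$-rich over the same $\Delta$ and $u,\tilde u\in\Delta^*$. A function with threshold at most $N$ is constant on the classes of $\approx_N$.

\begin{lemma}
\label{lem-pump}
For all large $N$, the minimal words of each chart form a union of classes of $\approx_N$.
\end{lemma}
\begin{proof}
For two charts $\Gamma,\Gamma'$, consider the words $w\otimes w'\in\Sp(\Gamma,\Gamma')$ in which $w'$ is admissible. They form a subword-closed language $\mathcal{D}(\Gamma,\Gamma')$. Write each of these languages as a finite union of products of atoms, and let $\ell\geq1$ bound the number of atoms in these products. We call $w\otimes w'$ \emph{strict} if $P(w')\neq P(w)$. By~\eqref{eq-restrict}, a word with a strict subword is strict.

Let $N\geq N_0+2\ell$. Let $p=p_1\cdots p_N$ and $q=q_1\cdots q_N$ be $N$-rich over $\Delta$, and let
\[
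w=x\,p\,u\,q\,y\:,\qquad \tilde w=x\,p\,\tilde u\,q\,y\qquad(u,\tilde u\in\Delta^*)\:.
\]
These two words have the same subwords of length at most $r$, so one is admissible if and only if the other is. By symmetry, it suffices to assume that $w$ is admissible but not minimal, and to show that $\tilde w$ is not minimal.

The atlas provides a strict word $z=w\otimes w'$ in some $\mathcal{D}(\Gamma,\Gamma')$. It lies in one of the chosen products $\bP$, and we factor it along the atoms of $\bP$. Call a block $p_i$ or $q_j$ \emph{plain} if its positions lie within the factor of a single starred atom. At most $\ell-1$ blocks meet two factors, and at most $\ell$ lie within the factor of an unstarred atom. So fewer than $2\ell$ blocks fail to be plain. We can thus choose a plain block $p_i$ with $N_0\leq i<N$, and a plain block $q_j$. Let $D_1^*$ and $D_2^*$ be their atoms.

Write $z=z_1z_2z_3$, where $z_1$ ends with the block $p_i$ and $z_3$ begins with the block $q_j$. Lemma~\ref{lem-one} applies to the set $J$ of positions of $z_1$ and $z_3$. It gives a word $g$, empty or equal to one letter of $z_2$, such that $z_1gz_3$ is strict. Inserting letters of $D_1$ just after $z_1$, and letters of $D_2$ just before $z_3$, keeps $z$ in $\bP$. So does deleting letters of $z_2$. Hence
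\[
z_1\,D_1^*\,g\,D_2^*\,z_3\subseteq\bP\subseteq\mathcal{D}(\Gamma,\Gamma')\:,
\]
and all the words on the left are strict.

The part of $\tilde w$ between $p_i$ and $q_j$ lies in $\Delta^*$. It contains every letter of $\Delta$, because $i<N$. Moreover, every letter of $\Delta$ is the first component of a letter of $D_1$ and of a letter of $D_2$. This part of $\tilde w$ is therefore the first component of a word in $D_1^*gD_2^*$. We obtain a strict word $\tilde w\otimes\tilde w'\in\mathcal{D}(\Gamma,\Gamma')$, so $\tilde w$ is not minimal.
\qed
\end{proof}

\subsection{A proof of Theorem~\ref{thm-count}}

Attach a commuting variable $t_a$ to each letter. The \emph{series} of a language is the sum of $t_{a_1}\cdots t_{a_n}$ over its words $a_1\cdots a_n$.

\begin{lemma}
\label{lem-partition}
For every $N\geq1$, there is a partition of $\Sigma^*$ into finitely many sets, each contained in a class of $\approx_N$, whose series are finite products of factors $t_a$ and $(1-\sum_{a\in\Delta}t_a)^{-1}$ with $\Delta\subseteq\Sigma$.
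\end{lemma}
\begin{proof}
Let $W_\Delta$ be the set of words whose set of letters is exactly $\Delta$. We partition $W_\Delta$ by induction on $|\Delta|$, starting from $W_\emptyset=\{\epsilon\}$.

Let $\Delta\neq\emptyset$. For $a\in\Delta$ and $u\in W_{\Delta\setminus\{a\}}$, call $ua$ a \emph{left arch} and $au$ a \emph{right arch}. Reading from the left, every word of $W_\Delta$ factors uniquely into $j\geq1$ left arches followed by a word of some $W_{\Delta'}$ with $\Delta'\subsetneq\Delta$. We have $j\geq2N$ exactly when the word is $2N$-rich. This holds exactly when it factors into $N$ left arches, a word of $\Delta^*$, and $N$ right arches. That factorization is also unique.

Use the first factorization when $j<2N$, and the second otherwise. Then $W_\Delta$ is a finite disjoint union of unambiguous concatenations of single letters, of sets $W_{\Delta'}$ with $\Delta'\subsetneq\Delta$, and of at most one factor $\Delta^*$. That factor is flanked by $N$-rich words, so its value does not affect the class. Since $\approx_N$ is a congruence, it remains to substitute the partitions of the sets $W_{\Delta'}$.
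\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-count}]
Put $\mu(w)=1/\nu(w)$ if $w$ is minimal and normal, and $\mu(w)=0$ otherwise. By Theorem~\ref{thm-atlas} and Lemma~\ref{lem-normal}, the weights $\mu(w)$ of the words naming a given minimal prime add up to $1$. Hence
\[
C(s,t)=\sum_w\mu(w)\,s^{e(w)}\,s^{\|w\|}\,t^{|w|}\:.
\]
By Lemmas~\ref{lem-excess}, \ref{lem-normal} and~\ref{lem-pump}, $\mu$ and $e$ are constant on the classes of $\approx_N$ for large $N$. Apply Lemma~\ref{lem-partition} to each chart, with $t_a=t\,s^{\dim a}$. This expresses $C(s,t)$ as a rational function whose denominator is a product of factors
\[
1-t\sum_{a\in\Delta}s^{\dim a}\:.
\]
The numerator has integer coefficients, because $C$ and the denominator do. At $s=1$ the factors become $1-bt$ with $b=|\Delta|\leq\sigma$, and partial fractions give the second claim.
\qed
\end{proof}

\section{Computing with invariant chains}
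\label{sec-algo}

In this section $A=K$ is a computable perfect field over which univariate polynomials can be factored, for instance a number field or a finite field. Gr\"obner bases and minimal primes are computable over such fields~\cite{seidenberg}. Every computable field has a computable algebraic closure~\cite{rabin}, which is again a field of this kind.

\begin{theorem}[Computability]
\label{thm-algo}
From finitely many generators of an invariant chain over $K$, one can compute:
\begin{enumerate}
\item an atlas, an automaton for the language of Proposition~\ref{prop-regular}, and the rational function $C(s,t)$;
\item finitely many generators of the invariant chain $(\sqrt{I_n})_n$.
\end{enumerate}
\end{theorem}

The thresholds of the languages $\Sp(\Gamma,\Gamma')$ came from Higman's Lemma, which gives no bound. We begin by making them explicit.

\subsection{An explicit threshold}

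\begin{lemma}
\label{lem-threshold}
Let $\Gamma,\Gamma'$ be charts over the field $K$, and let $\tau'=\trdeg_K\Omega'$. Then $\Sp(\Gamma,\Gamma')$ has threshold $\tau'+1$.
\end{lemma}
\begin{proof}
Suppose that $P(w')\subseteq P(w)$, and that $(a,b)$ occurs $m>\tau'$ times in $w\otimes w'$. We must show that $P(w'b)\subseteq P(wa)$. The converse implication holds by~\eqref{eq-restrict}.

Let $\xi$ and $\xi'$ be the generic points for $w$ and $w'$, and let $F$ be an algebraic closure of $\Omega(\xi)$. The inclusion of primes gives a $K$-algebra map $K[\xi']\to F$ sending $\xi'$ to $\xi$. It extends to a homomorphism $\psi$ from a valuation ring of $\Omega'(\xi')$ to $F$~\cite[Thm.~5.21]{AM}. The intersection $O$ of that ring with $\Omega'$ is a valuation ring of $\Omega'$. For a letter $b'$ of $\Gamma'$, let $\mathfrak{a}_{b'}\subseteq O[y]$ consist of the polynomials that vanish on $b'$. Then $\xi_i$ is a zero of $\psi(\mathfrak{a}_{w'_i})$ for every $i$.

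We claim that, for any word $b_1\cdots b_k$ of $\Gamma'$,
\begin{equation}
\label{eq-flat}
P(b_1\cdots b_k)\subseteq\sum_i\mathfrak{a}_{b_i}(x_i)\,O[x_1,\ldots,x_k]\:.
\end{equation}
Indeed, each $O[y]/\mathfrak{a}_{b_i}$ is torsion-free over the valuation ring $O$, hence flat. Their tensor product is flat as well, so it embeds in its base change to $\Omega'$. That base change is the coordinate ring of $b_1\times\cdots\times b_k$, and the claim follows.

Let $\Omega_1$ be the algebraic closure in $F$ of the field generated by $\Omega$ and $\psi(O)$. Algebraically independent elements of $\psi(O)$ lift to algebraically independent elements of $O$, so $\trdeg_\Omega\Omega_1\leq\tau'$. Consider the $m$ points $\xi_i$ at the positions carrying $(a,b)$. Together they have transcendence degree $m\dim a$ over $\Omega$, hence at least $m\dim a-\tau'$ over $\Omega_1$. As $m>\tau'$, one of them has transcendence degree $\dim a$ over $\Omega_1$. It is a generic point of $a$ over $\Omega_1$, and a zero of $\psi(\mathfrak{a}_b)\subseteq\Omega_1[y]$. Hence $\psi(\mathfrak{a}_b)$ vanishes on all of $a$, over every extension of $\Omega_1$.

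Let $\zeta$ be a generic point of $a$ over $F$. By~\eqref{eq-flat}, the sequence $\xi\zeta$ is a zero of $P(w'b)$. It is also a generic point for $wa$, so $P(w'b)\subseteq P(wa)$.
\qed
\end{proof}

\subsection{A proof of Theorem~\ref{thm-algo}}

\subsubsection{Atlas and component series.}
The construction in Section~\ref{sec-atlas-proof} is effective. It uses minimal primes over $K$ and $\Omega$, ranks of matrices, and Gr\"obner bases. The identities in Lemma~\ref{lem-spread} can be found by enumeration. So can algebraic equations over $B$ for the generators of $B'$, and we take for $h$ the product of their leading coefficients.

We can also compute a presentation $B'=K[\theta]/\mathfrak{b}$, where $\theta$ is a finite tuple of variables. Since $\dim B'=\dim B$, it suffices to enumerate relations among the generators of $B'$ until they generate a prime ideal of that dimension.

By~\eqref{eq-model}, each $P(w)$ is now computable by elimination. Admissibility is determined by the words of length at most $r$. The excess $e$ and the languages $\Sp(\Gamma,\Gamma')$ have known thresholds, by Lemmas~\ref{lem-excess} and~\ref{lem-threshold}. So they too are determined by an explicit finite set of words. We thus obtain automata for all these languages and for the level sets of $e$, and then for the language of Proposition~\ref{prop-regular}.

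Intersect the latter language with each level set of $e$, and compute the series of the intersection from a deterministic automaton, with $t_a=t\,s^{\dim a}$. Multiplying these series by the corresponding $s^e$ and adding them gives $C(s,t)$, apart from the term for $n=0$, which is read off $I_0$.

\subsubsection{Radical.}
For one chart, add to each column $j$ a variable $\varepsilon_{aj}$ for every letter $a$. Let $H_n$ be the ideal of $K[\theta,x_1,\varepsilon_1,\ldots,x_n,\varepsilon_n]$ generated by $\mathfrak{b}$ and by:
\begin{itemize}
\item $\sum_a\varepsilon_{aj}-1$, and $\varepsilon_{aj}\varepsilon_{bj}$ for $a\neq b$;
\item $\varepsilon_{aj}\,g(x_j)$ for $g\in G_a$;
\item $\varepsilon_{a_1j_1}\cdots\varepsilon_{a_kj_k}$ for $j_1<\cdots<j_k$, where $k\leq r$ and $a_1\cdots a_k$ is not admissible.
\end{itemize}
These are the translates of finitely many polynomials. The $\varepsilon_{aj}$ become orthogonal idempotents that select one letter in each column. The quotient by $H_n$ is therefore the product of the rings $B'[x_1,\ldots,x_n]/(G_w)$ over the admissible $w\in\Sigma^n$. By~\eqref{eq-model}, $H_n\cap R_n$ is the intersection of the corresponding primes $P(w)$. Intersecting over all charts gives $\sqrt{I_n}$.

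It remains to eliminate variables for all $n$ at once, which the equivariant Buchberger algorithm does~\cite{BD,cohen87,HKL}. Use a lexicographic order with $\theta>\varepsilon>x$, ordering each of the last two groups by column and then by row. Translates preserve this order. Two translates of polynomials of width at most $k$ involve at most $2k$ columns, so S-pairs need only be reduced for $n\leq2k$. Adding the non-zero remainders terminates, by Higman's Lemma applied to the leading monomials. The translates of the resulting finite set form a Gr\"obner basis of every $H_n$, and those free of $\theta$ and $\varepsilon$ generate $H_n\cap R_n$.

Finally, the intersection of two chains $I',I''$ is computed in the same way, by eliminating a new variable $\lambda$ from $\lambda I'+(1-\lambda)I''$. This completes the proof of Theorem~\ref{thm-algo}.
\qed

\begin{corollary}
Given generators of an invariant chain over $K$, it is decidable whether all the $I_n$ are radical, and whether all are prime.
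\end{corollary}
\begin{proof}
All are radical if and only if the computed generators of $(\sqrt{I_n})_n$ belong to the chain. All are prime if and only if, in addition, $C(1,t)=1/(1-t)$.
\qed
\end{proof}

\section{On embedded primes}
\label{sec-embedded}

Monomial chains over a field $K$ already show that Theorem~\ref{thm-count} is specific to minimal primes. In this section a letter is a proper irreducible monomial ideal of $K[y_1,\ldots,y_c]$, that is, an ideal generated by powers of some of the variables. A word $w=a_1\cdots a_n$ names the irreducible ideal $\mathfrak{q}(w)=\sum_i a_i(x_i)$.

These ideals are compared letter by letter. The associated primes of a finite intersection of them are the radicals of its inclusion-minimal members. For a subword-closed language $L$, the intersections $\bigcap\{\mathfrak{q}(w)\mid w\in L,\ |w|=n\}$ form an invariant chain.

\begin{example}[An irrational base]
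Let $c=3$, and take the letters
\[
a=(y_1,y_2),\quad p=(y_1^2,y_2),\quad a'=(y_1),\quad p'=(y_1^2),\quad b=(y_3)\:.
\]
Let $L_1$ and $L_2$ be the subword closures of $\{a,b\}^*pp\{a,b\}^*$ and $\{a',b\}^*p'\{a',b\}^*$, and let $(I_n)_n$ be the chain defined by $L_1\cup L_2$.

Only $p$ and $p'$ are contained in $p$, and $a,b$ are incomparable. So the words of $L_1$ with two $p$'s are inclusion-minimal. Any other word of $L_1$ names an ideal containing the one named by its primed version in $L_2$. Anything below a word of $L_2$ lies in $L_2$ and has the same radical.

The associated primes are thus named by all the words over $\{a',b\}$, and by the words over $\{a,b\}$ with two consecutive $a$'s. Their number is $2^{n+1}-F_{n+2}$, where $F_n$ is the $n$-th Fibonacci number.
\qed
\end{example}

For monomial chains with one row, Le and Nguyen conjectured that the number of associated primes is eventually linear~\cite[Conj.~5.2 of the arXiv version]{LN}. This cannot hold literally, as the translates of $x_1\cdots x_{k+1}$ have $\binom{n}{k}$ minimal primes. It becomes true if we allow polynomials of any degree.

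\begin{proposition}
For an invariant chain of monomial ideals with $c=1$, the number of associated primes of $I_n$ is eventually a polynomial in $n$.
\end{proposition}
\begin{proof}
The irreducible components of $I_n$ use only the letters $0\subset(y^d)\subset\cdots\subset(y)$. Let $L$ be the set of words $w$ over these letters with $I_{|w|}\subseteq\mathfrak{q}(w)$. It is subword-closed, is determined by its words of length at most $r$, and is closed under enlarging a letter. So a word of $L$ is inclusion-minimal if and only if decreasing any single letter leads out of $L$.

Write $L$ as a finite union of products of at most $\ell$ atoms. A minimal word uses only the least letter of each starred atom, so it has at most $\ell$ maximal runs of equal letters. Moreover, for $m>2r$, the word $xa^mz$ is minimal if and only if $xa^{m+1}z$ is. Indeed, after at most one letter is decreased, a run of at least $r$ (resp.\ $r+1$) of these $a$'s remains. Adding (resp.\ removing) one $a$ there does not change the subwords of length at most $r$.

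The associated primes are therefore named by words over $\{0,(y)\}$ with at most $\ell$ runs. A run longer than $\ell(2r+1)$ covers at least $2r+2$ consecutive equal letters of the underlying minimal word, so it can be lengthened or shortened by one. Membership thus depends only on the first letter and on the sequence of run lengths, capped at a constant. There are finitely many such patterns. For large $n$, each contributes either $0$ or a binomial coefficient $\binom{n-i}{j}$ with fixed $i,j$.
\qed
\end{proof}

\section{Concluding remarks}

Finitely many alphabets of varieties suffice to name all the components along an invariant chain. Inclusion between the named varieties is a subword-closed condition, which makes the set of components regular. A strict inclusion is detected by one position beyond a set with enough repetitions, and this forces the bases in the count to be integers.

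We have not estimated the complexity of the algorithms. The number of columns in Lemma~\ref{lem-pivots} and the thresholds are bounded explicitly, but we give no bound on the number of charts or on the width of the generators of the radical. Finding such bounds is a natural next step.

\end{document}
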